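\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Faber--Krahn inequality for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the Gaussian area of a domain in a self-shrinker of codimension at most two from below in terms of its first Dirichlet eigenvalue. The bound involves neither the dimension nor the curvature, and it is sharp at the eigenvalue $\frac{1}{2}$. We also show that a self-shrinker which is properly immersed in a half-space bounded by a hyperplane through the origin has Gaussian area at least $\frac{1}{2}$, with equality only for a flat half-plane. The same method gives a sharp area bound for the part of a free boundary minimal submanifold which lies in a half-ball.
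\end{abstract}
\maketitle

\section{Introduction}

Singularities of mean curvature flow are modelled on self-shrinkers, that is, on immersed submanifolds $\Sigma^n$ of Euclidean space whose mean curvature vector satisfies $H = -\frac{1}{2} \, x^\perp$. A self-shrinker carries a natural measure and a natural elliptic operator,
\[d\gamma = (4\pi)^{-\frac{n}{2}} \, e^{-\frac{|x|^2}{4}} \, d\mu, \qquad \mathcal{L} = \Delta - \frac{1}{2} \, \langle x,\nabla \, \cdot \, \rangle.\]
If $\Sigma$ is properly immersed and has no boundary, then the Gaussian area $\gamma(\Sigma)$ is the entropy of $\Sigma$ (see \cite{Colding-Minicozzi}), and Huisken's monotonicity formula \cite{Huisken} shows that $\gamma(\Sigma) \geq 1$. In this paper, we ask how much Gaussian area a piece of a self-shrinker must have. Accordingly, our self-shrinkers are smooth, nonempty and without boundary, but they need not be complete. We put
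\[\lambda(\Sigma) = \inf_{\psi \in C_c^\infty(\Sigma) \setminus \{0\}} \frac{\int_\Sigma |\nabla \psi|^2 \, d\gamma}{\int_\Sigma \psi^2 \, d\gamma}.\]
The value $\lambda = \frac{1}{2}$ is of special interest, because every linear function $u$ satisfies $\mathcal{L} u = -\frac{1}{2} \, u$.

Ehrhard \cite{Ehrhard} proved that half-spaces minimize $\lambda$ among open subsets of $\mathbb{R}^n$ of given Gaussian measure. In particular, $\lambda \leq \frac{1}{2}$ implies $\gamma \geq \frac{1}{2}$ in the flat case. It is natural to ask whether this remains true on a curved self-shrinker. Along the Ricci flow, sharp Gaussian isoperimetry follows from the Bochner formula (see \cite{Koirala}). That route is closed here, since the Bakry--\'Emery tensor $\frac{1}{2} \, g - A^2$ of a self-shrinker has no a priori lower bound. What is available is the logarithmic Sobolev inequality, which was obtained by Ecker \cite{Ecker} and, in sharp form, by Brendle \cite{Brendle-logSobolev}. Together with Jensen's inequality, it leads to $\gamma(\Sigma) \geq e^{-4\lambda(\Sigma)}$, which gives $e^{-2}$ in place of $\frac{1}{2}$. We know of no better general bound in the literature. Qualitative half-space theorems were proved in \cite{Cavalcante-Espinar}, \cite{Pigola-Rimoldi}. For a minimal cone in a half-space, the question is a limiting case of the spherical version of the prescribed point problem of Brendle and Hung \cite{Brendle-Hung}, which Naff and Zhu \cite{Naff-Zhu} solved in a restricted range.

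We answer the question in the affirmative, in every dimension, when the codimension is at most two. More generally, we prove that
\[\gamma(\Sigma) \geq \frac{1}{1+e^{4\lambda(\Sigma)-2}}.\]
This is stronger than the bound $e^{-4\lambda(\Sigma)}$ as soon as $\lambda(\Sigma) \geq \frac{1}{25}$. No embeddedness or curvature assumption is needed. We also show that each of the pieces into which a hyperplane through the origin cuts a properly immersed self-shrinker has Gaussian area at least $\frac{1}{2}$, with equality only for a flat half-plane. A further consequence is an explicit spectral gap for self-shrinkers of small entropy. All these results come from a single integral inequality, Theorem \ref{main.inequality}, which is an equality on every flat half-space. We do not obtain Ehrhard's exact profile for $\lambda \neq \frac{1}{2}$, nor the Gaussian isoperimetric inequality, and the case of codimension three and higher remains open.

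The method also applies to free boundary minimal submanifolds of the unit ball. These have area at least $|B^n|$, by work of Fraser and Schoen \cite{Fraser-Schoen} for $n=2$ and of Brendle \cite{Brendle-free-boundary} in general. In codimension at most two, we show that each piece cut out by a hyperplane through the origin has area at least $\frac{1}{2} \, |B^n|$.

Our argument is a variant of the Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Cabre} and Brendle \cite{Brendle-isoperimetric}, \cite{Brendle-logSobolev}. We do not solve an auxiliary equation. Instead, we take a positive function $w$ which vanishes at the edge of $\Sigma$, and minimize the quotient $(|x-y|^2+\sigma)/w$ for each $y \in \mathbb{R}^{n+2}$ and $\sigma>0$; a quotient of a similar kind appears in \cite{Brendle-Hung}. This gives an exact identity, which we differentiate in $\sigma$. The idea of differentiating an exact covering identity, and of controlling the result by applying the Gauss--Bonnet theorem to the convex fibers of the contact set, is due to Han and Xu \cite{Han-Xu}. In particular, Lemma \ref{origin.outside} is a three-dimensional version of their radial estimate.

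Section \ref{spherical.means} contains an estimate for convex sets in $\mathbb{R}^3$. In Section \ref{contact.set}, we apply it to the fibers of the contact set. The results on self-shrinkers are proved in Section \ref{shrinkers}, and the free boundary case is treated in Section \ref{free.boundary}.

\section{Spherical means of quasi-concave functions}

\label{spherical.means}

In this section, $B_r$ denotes the closed ball of radius $r$ around the origin in $\mathbb{R}^3$. Given a nonempty compact convex set $K \subset \mathbb{R}^3$, we put $U_r = \{\theta \in S^2: r\theta \in K\}$ for $r \geq 0$, and we denote the area of this set by $|U_r|$.

\begin{lemma}
\label{origin.outside}
Suppose that $0 \notin K$. Then
\[r_2 \, |U_{r_2}| - r_1 \, |U_{r_1}| \leq 2\pi \, (r_2-r_1)\]
for $0 \leq r_1 \leq r_2$.
\end{lemma}

\textbf{Proof.}
Let $V_r$ be the set of all $\theta \in S^2$ such that the segment from $0$ to $r\theta$ meets $K$. Then $U_r \subset V_r$. A ray which has left $K$ does not return to $K$, so the set $V_r \setminus U_r$ increases with $r$. It therefore suffices to prove the inequality with $V_r$ in place of $U_r$.

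Let $P$ be the set of all $p \in \mathbb{R}^3$ such that $\langle p,\zeta \rangle \geq 1$ for all $\zeta \in K$. A segment which starts at the origin and misses $K$ can be strictly separated from $K$. This gives
\[V_r = \Big \{ \theta \in S^2: \langle p,\theta \rangle \geq \frac{1}{r} \text{ for all } p \in P \Big \}\]
for $r>0$. We choose a dense sequence of distinct points $p_1,p_2,\hdots$ in $P$, and put $\ell_N(\theta) = \min_{i \leq N} \langle p_i,\theta \rangle$. The sets $\{\ell_N \geq \frac{1}{r}\}$ decrease to $V_r$ as $N \to \infty$. Hence, it is enough to prove the inequality for these sets.

We fix $N$, and write $\ell = \ell_N$ and $v(c) = |\{\ell \geq c\}|$ for $c>0$. The function $\ell$ is Lipschitz continuous on $S^2$, and its gradient is nonzero almost everywhere. By the co-area formula, $v$ is locally absolutely continuous and
\[v'(c) = -\int_{\{\ell=c\}} \frac{1}{|\nabla \ell|}\]
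for almost every $c$. For $c > \max \ell$, we have $v(c)=0$. For $0<c<\max \ell$, the set $\{\ell \geq c\}$ is a finite intersection of caps of radius less than $\frac{\pi}{2}$, and it has nonempty interior. It is therefore a convex disk, bounded by finitely many circular arcs which meet at nonnegative exterior angles. Along the arc on which $\langle p_i,\theta \rangle = c$, the geodesic curvature is
\[k = \frac{c}{\sqrt{|p_i|^2-c^2}} = \frac{c}{|\nabla \ell|}.\]
The Gauss--Bonnet theorem now gives
\[v(c) - c \, v'(c) = v(c) + \int_{\{\ell=c\}} k \leq 2\pi.\]
Thus, the function $r \mapsto r \, v(\frac{1}{r})$ vanishes for small $r$, and its derivative is at most $2\pi$ almost everywhere. Integrating from $r_1$ to $r_2$ finishes the proof. \\

\begin{lemma}
\label{origin.inside}
Suppose that $0 \in K$, and that $B_{r_1}$ is not contained in $K$. Then
\[r_2 \, |U_{r_2}| - r_1 \, |U_{r_1}| \leq 2\pi \, (r_2-r_1)\]
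for all $r_2 \geq r_1$.
\end{lemma}

\textbf{Proof.}
We may assume that $r_2>r_1$. The open sets $W_r = S^2 \setminus U_r$ increase with $r$, and $W_{r_1}$ is nonempty. We have to show that
\[r_2 \, |W_{r_2}| - r_1 \, |W_{r_1}| \geq 2\pi \, (r_2-r_1).\]
This is clear if $|W_{r_1}| \geq 2\pi$. Otherwise, we can write $|W_{r_1}| = 2\pi \, (1-\frac{b}{r_1})$ for some $b \in (0,r_1)$.

The complement of $K$ is a union of half-spaces $\{\langle \zeta,\nu \rangle > h\}$ with $|\nu|=1$ and $h \geq 0$. For $r>h$, such a half-space contributes to $W_r$ the cap with center $\nu$ and radius $\arccos \frac{h}{r}$. The area of this cap is $2\pi \, (1-\frac{h}{r})$. Hence, every half-space which contributes to $W_{r_1}$ satisfies $b \leq h < r_1$. Moreover, the function
\[\delta(h) = \arccos \frac{h}{r_2} - \arccos \frac{h}{r_1}\]
is increasing on $[0,r_1)$. Consequently, $W_{r_2}$ contains the $\delta(b)$-neighborhood of $W_{r_1}$.

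The isoperimetric inequality on the sphere states that, among Borel sets of given area, a cap has the smallest $\delta$-neighborhood (see e.g. \cite{Figiel-Lindenstrauss-Milman}). Since $W_{r_1}$ has the area of a cap of radius $\arccos \frac{b}{r_1}$, we obtain $|W_{r_2}| \geq 2\pi \, (1-\frac{b}{r_2})$. Therefore,
\[r_2 \, |W_{r_2}| - r_1 \, |W_{r_1}| \geq 2\pi \, (r_2-b) - 2\pi \, (r_1-b),\]
as required. \\

\begin{proposition}
\label{mean.estimate}
Let $f: \mathbb{R}^3 \to [0,\infty)$ be a bounded function such that the set $\{f \geq j\}$ is compact and convex for each $j>0$. Let $m(r) = r \int_{S^2} f(r\theta) \, d\theta$. Then
\[m(r_2) - m(r_1) \leq 2\pi \, \Big ( \sup f + \inf_{B_{r_1}} f \Big ) \, (r_2-r_1)\]
for $0 \leq r_1 \leq r_2$.
\end{proposition}

\textbf{Proof.}
We consider the quantity $r_2 \, |U_{r_2}| - r_1 \, |U_{r_1}|$ for the set $K = \{f \geq j\}$. If $j \leq \inf_{B_{r_1}} f$, then $|U_{r_1}| = 4\pi$, so this quantity is at most $4\pi \, (r_2-r_1)$. If $\inf_{B_{r_1}} f < j < \sup f$, it is at most $2\pi \, (r_2-r_1)$ by Lemma \ref{origin.outside} and Lemma \ref{origin.inside}. If $j > \sup f$, it vanishes. It remains to integrate over $j$.

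\section{The contact set of a positive function}

\label{contact.set}

Let $\Sigma$ be a nonempty $n$-dimensional manifold without boundary which is immersed in $\mathbb{R}^{n+2}$. Submanifolds of lower codimension are included, since we may enlarge the ambient space. We use the letter $x$ both for a point of $\Sigma$ and for its position. We denote the induced metric by $g$ and the vector-valued second fundamental form by $A$, so that $H = \text{\rm tr} \, A$.

Let $\varphi: [0,\infty) \to [0,\infty)$ be either the function $\varphi(s) = (4\pi)^{-\frac{n}{2}} \, e^{-\frac{s}{4}}$ or the characteristic function of $[0,1]$. Both functions are upper semicontinuous and log-concave. We define
\[G(\sigma) = \int_{\mathbb{R}^{n+2}} \varphi(|y|^2+\sigma) \, dy.\]
Thus, $G(\sigma) = 4\pi \, e^{-\frac{\sigma}{4}}$ in the first case, and $G(\sigma) = |B^{n+2}| \, (1-\sigma)_+^{\frac{n+2}{2}}$ in the second. Since $(n+2) \, |B^{n+2}| = 2\pi \, |B^n|$, we have in both cases
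\begin{equation}
\label{derivative.of.G}
G'(0) = -\pi \int_{\mathbb{R}^n} \varphi(|y|^2) \, dy.
\end{equation}
Throughout this section, $w$ is a positive smooth function on $\Sigma$ with the following two properties:
\begin{itemize}
\item[(a)] We have $\nabla w \neq 0$ almost everywhere.
\item[(b)] For almost every $(y,\sigma) \in \mathbb{R}^{n+2} \times (0,\infty)$ with $\varphi(|y|^2+\sigma)>0$, the function $x \mapsto \frac{|x-y|^2+\sigma}{2w(x)}$ attains its infimum on $\Sigma$.
\end{itemize}

Given $x \in \Sigma$, $t \in \mathbb{R}$, and $z \in T_x^\perp \Sigma$, we define $\Psi(x,t,z) = (y,\sigma)$ by
\[y = x - t \, \nabla w(x) + z, \qquad \sigma = 2t \, w(x) - |x-y|^2,\]
and we put
\[Q = g - \langle A(x),z \rangle - t \, D^2 w(x).\]
For fixed $x$, the quantities $y$, $Q$, and
\begin{equation}
\label{affine}
|y|^2+\sigma = |x|^2 + 2 \, \langle x,y-x \rangle + 2t \, w(x)
\end{equation}
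are affine functions of $(t,z)$. The contact set $\mathcal{C}$ consists of all triples $(x,t,z)$ such that $\sigma \geq 0$ and
\[|x'-y|^2+\sigma \geq 2t \, w(x') \qquad \text{for all $x' \in \Sigma$}.\]
This is a closed set. We denote its fiber over $x$ by $\mathcal{C}_x$.

Suppose that $\nabla w(x) \neq 0$. We put
\[R = R(x) = \frac{w(x)}{|\nabla w(x)|}, \qquad \zeta = (t \, |\nabla w(x)|-R,z) \in \mathbb{R} \times T_x^\perp \Sigma \cong \mathbb{R}^3.\]
Then $\sigma = R^2-|\zeta|^2$. Hence, the set $E_x = \{(t,z): \sigma \geq 0\}$ is the ball $|\zeta| \leq R$. On this ball, $t$ ranges over the interval $[0,\frac{2w}{|\nabla w|^2}]$. We define
\[f_x(\zeta) = \begin{cases} \varphi(|y|^2+\sigma) \, \det Q & \text{\rm if $(t,z) \in \mathcal{C}_x$} \\ 0 & \text{\rm otherwise,} \end{cases} \qquad m_x(r) = r \int_{S^2} f_x(r\theta) \, d\theta.\]

\begin{lemma}
\label{fibers}
On the set $\mathcal{C}$, we have $Q \geq 0$, and the Jacobian of $\Psi$ is equal to $2w \, \det Q$. Moreover, if $\nabla w(x) \neq 0$, then $f_x$ satisfies the assumptions of Proposition \ref{mean.estimate}.
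\end{lemma}

\textbf{Proof.}
If $(x,t,z) \in \mathcal{C}$, then the function $x' \mapsto \frac{1}{2} \, |x'-y|^2 - t \, w(x')$ has a minimum at $x$. Its Hessian at $x$ is $Q$, so $Q \geq 0$.

For fixed $t$, the differential of the map $(x,z) \mapsto y$ is block triangular with respect to the tangential and normal directions. The diagonal blocks are $Q$ and the identity. Moreover, the identity $\langle y-x,dx \rangle = -t \, dw$ implies
\[d\sigma = 2w \, dt - 2 \, \langle y-x,dy \rangle.\]
This gives the formula for the Jacobian.

Finally, the contact inequality can be written as
\[|x'|^2-|x|^2 - 2 \, \langle x'-x,y \rangle \geq 2t \, (w(x')-w(x)).\]
For each $x'$, this condition is affine in $(t,z)$. Hence, $\mathcal{C}_x$ is a closed convex subset of the ball $E_x$. The determinant is log-concave on positive semi-definite matrices. In view of (\ref{affine}), the function $f_x$ is bounded, log-concave, and upper semicontinuous on $\mathcal{C}_x$. Its positive superlevel sets are therefore compact and convex. \\

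Since $\Sigma$ is only immersed, the map $F(x) = (x,w(x)) \in \mathbb{R}^{n+3}$ need not be injective. We cover $\Sigma$ by compact sets $K_1,K_2,\hdots$ on each of which $F$ is injective, and define
\[\Sigma_0 = \bigcup_i \Big ( K_i \setminus F^{-1} \big ( F(K_1 \cup \hdots \cup K_{i-1}) \big ) \Big ).\]
This is a Borel set which meets every nonempty fiber of $F$ exactly once.

\begin{lemma}
\label{identity}
Let $r_x(\sigma) = \sqrt{(R(x)^2-\sigma)_+}$. Then
\[G(\sigma) = \int_{\Sigma_0} R(x) \, m_x(r_x(\sigma)) \, d\mu(x)\]
for almost every $\sigma>0$.
\end{lemma}

\textbf{Proof.}
For $y \in \mathbb{R}^{n+2}$ and $\sigma>0$, let
\[T(y,\sigma) = \inf_{x \in \Sigma} \frac{|x-y|^2+\sigma}{2w(x)}.\]
The functions $(y,\sigma) \mapsto \log (|x-y|^2+\sigma)$ are locally Lipschitz continuous, uniformly in $x$. By (b), $T$ is positive at some point. It follows that $T$ is positive and locally Lipschitz continuous everywhere. In particular, $T$ is differentiable almost everywhere.

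Suppose that the infimum is attained at $x$, and let $t = T(y,\sigma)$. Then the tangential part of $x-y$ is $t \, \nabla w(x)$. If $z$ denotes the normal part of $y-x$, then $(x,t,z) \in \mathcal{C}$ and $\Psi(x,t,z) = (y,\sigma)$. Conversely, every preimage of $(y,\sigma)$ in $\mathcal{C}$ arises from a minimizer in this way.

If, in addition, $T$ is differentiable at $(y,\sigma)$, then
\[\frac{\partial T}{\partial \sigma} = \frac{1}{2w(x)}, \qquad \frac{\partial T}{\partial y} = \frac{y-x}{w(x)}.\]
These equations determine $F(x)$, so the minimizers form a single fiber of $F$. Using (b), we conclude that almost every $(y,\sigma)$ with $\sigma>0$ and $\varphi(|y|^2+\sigma)>0$ has exactly one preimage $(x,t,z) \in \mathcal{C}$ with $x \in \Sigma_0$.

Let $\chi$ be a nonnegative Borel function which vanishes on $(-\infty,0]$. We apply the area formula, using Lemma \ref{fibers}, property (a), and the relation $2w \, dt \, dz = 2R \, d\zeta$. This yields
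\begin{align*}
\int_0^\infty \chi(\sigma) \, G(\sigma) \, d\sigma
&= \int_{\Sigma_0} \int_{\mathcal{C}_x} \chi(\sigma) \, \varphi(|y|^2+\sigma) \, 2w \, \det Q \, dt \, dz \, d\mu(x) \\
&= \int_{\Sigma_0} 2R \int_0^R \chi(R^2-r^2) \, m_x(r) \, r \, dr \, d\mu(x) \\
&= \int_0^\infty \chi(\sigma) \int_{\Sigma_0} R \, m_x(r_x(\sigma)) \, d\mu(x) \, d\sigma.
\end{align*}
In the last step, we used that $m_x(0)=0$. Since $\chi$ is arbitrary, the lemma is proved. \\

We now differentiate this identity at $\sigma=0$.

\begin{proposition}
\label{general.estimate}
Let $\alpha$ and $\beta$ be measurable functions on $\Sigma$ such that
\[\sup f_x \leq \alpha(x), \qquad \inf_{|\zeta|<R(x)} f_x(\zeta) \leq \beta(x)\]
for almost every $x$. Then
\[\int_\Sigma (\alpha+\beta) \, d\mu \geq \int_{\mathbb{R}^n} \varphi(|y|^2) \, dy.\]
\end{proposition}

\textbf{Proof.}
We may assume that $\alpha+\beta$ is integrable. We choose numbers $0<\tau_k<\sigma_k$ at which the identity in Lemma \ref{identity} holds, in such a way that $\sigma_k \to 0$ and $\frac{\tau_k}{\sigma_k} \to 0$. Let
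\[D_k(x) = \frac{R}{\sigma_k} \, \big ( m_x(r_x(\tau_k)) - m_x(r_x(\sigma_k)) \big ).\]
By Lemma \ref{identity},
\[\int_{\Sigma_0} D_k \, d\mu = \frac{G(\tau_k)-G(\sigma_k)}{\sigma_k} \to -G'(0).\]
On the other hand, since $r_x(\sigma_k) \leq r_x(\tau_k) \leq R$, Proposition \ref{mean.estimate} implies
\[D_k(x) \leq 2\pi \, \Big ( \alpha(x) + \inf_{|\zeta| \leq r_x(\sigma_k)} f_x(\zeta) \Big ) \, \frac{R \, (R-r_x(\sigma_k))}{\sigma_k}.\]
The last factor is at most $1$, and it converges to $\frac{1}{2}$. The infimum is at most $\alpha(x)$, and it converges to the infimum of $f_x$ over the open ball $|\zeta|<R$. Therefore,
\[D_k \leq 4\pi \, \alpha, \qquad \limsup_{k \to \infty} D_k \leq \pi \, (\alpha+\beta)\]
almost everywhere. Applying Fatou's lemma to $4\pi\alpha-D_k$ gives
\[-G'(0) \leq \pi \int_{\Sigma_0} (\alpha+\beta) \, d\mu \leq \pi \int_\Sigma (\alpha+\beta) \, d\mu.\]
By (\ref{derivative.of.G}), this is the desired inequality. \\

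To estimate $f_x$, we use the continuous function
\[\Theta(Q) = \prod_{i=1}^n (q_i)_+ \, e^{1-q_i},\]
where $q_1,\hdots,q_n$ are the eigenvalues of $Q$. We have $\Theta(Q) \leq 1$, with equality only if $Q=g$. If $Q \geq 0$, then $\det Q = e^{\text{\rm tr} \, Q-n} \, \Theta(Q)$. For the discussion of equality, we put
\[\vartheta(x) = \min_{(t,z) \in E_x} \Theta(Q) \in [0,1].\]
This function is continuous on the set $\{\nabla w \neq 0\}$. If $\vartheta(x)=1$, then the affine function $Q$ is equal to $g$ on the whole ball $E_x$, and consequently $A(x)=0$.

\section{Lower bounds for the Gaussian area of a self-shrinker}

\label{shrinkers}

\begin{theorem}
\label{main.inequality}
Let $\Sigma$ be an $n$-dimensional self-shrinker in $\mathbb{R}^{n+2}$. Let $w$ be a positive smooth function on $\Sigma$ such that $\nabla w \neq 0$ almost everywhere, and such that the set $\{w \geq \varepsilon \, (1+|x|^2)\}$ is compact for each $\varepsilon>0$. Then
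\[\int_\Sigma \bigg ( 1 + \exp \Big ( -\frac{w \, (2 \, \mathcal{L} w+w)}{|\nabla w|^2} \Big ) \bigg ) \, d\gamma \geq 1.\]
\end{theorem}

\textbf{Proof.}
We take $\varphi(s) = (4\pi)^{-\frac{n}{2}} \, e^{-\frac{s}{4}}$. Given $y$ and $\sigma>0$, there is a constant $c>0$ such that $|x-y|^2+\sigma \geq c \, (1+|x|^2)$ for all $x$. Hence, the quotient in (b) has compact sublevel sets, and (b) holds.

Let $\kappa = \mathcal{L} w + \frac{1}{2} \, w$. Using the self-shrinker equation and (\ref{affine}), we compute
\begin{align*}
\text{\rm tr} \, Q - n
&= \frac{1}{2} \, \langle x,z \rangle - t \, \Big ( \mathcal{L} w + \frac{1}{2} \, \langle x,\nabla w \rangle \Big ) \\
&= \frac{1}{2} \, \langle x,y-x \rangle - t \, \mathcal{L} w \\
&= \frac{|y|^2+\sigma-|x|^2}{4} - t\kappa.
\end{align*}
Since $Q \geq 0$ on $\mathcal{C}_x$ and $f_x$ vanishes elsewhere, it follows that
\begin{equation}
\label{pointwise}
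f_x \leq \varphi(|x|^2) \, e^{-t\kappa} \, \Theta(Q) \leq \varphi(|x|^2) \, e^{-t\kappa}.
\end{equation}
On $E_x$, the variable $t$ ranges over $[0,\frac{2w}{|\nabla w|^2}]$. We may therefore apply Proposition \ref{general.estimate} with
\[\alpha = \varphi(|x|^2) \, \max \Big \{ 1,e^{-\frac{2w\kappa}{|\nabla w|^2}} \Big \}, \qquad \beta = \varphi(|x|^2) \, \min \Big \{ 1,e^{-\frac{2w\kappa}{|\nabla w|^2}} \Big \}.\]
Since $\int_{\mathbb{R}^n} \varphi(|y|^2) \, dy = 1$, the theorem follows. \\

If $\Sigma = \{x \in \mathbb{R}^n: x_1>c\}$ and $w = x_1-c$, then the exponential term is $e^{c \, (x_1-c)}$. Its integral is the Gaussian measure of $\{x_1<c\}$, so equality holds for every $c \in \mathbb{R}$.

\begin{theorem}
\label{half.space}
Let $a \in \mathbb{R}^{n+2}$ be a unit vector, and let $\Sigma$ be an $n$-dimensional self-shrinker which is properly immersed in the open half-space $\{x \in \mathbb{R}^{n+2}: \langle a,x \rangle > 0\}$. Then $\gamma(\Sigma) \geq \frac{1}{2}$. Equality holds if and only if $\Sigma$ is the intersection of this half-space with an $n$-plane through the origin, covered once.
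\end{theorem}

\textbf{Proof.}
Let $w = \langle a,x \rangle$. The set $\{w \geq \varepsilon \, (1+|x|^2)\}$ is the preimage of a compact subset of the open half-space, so it is compact. At almost every point of the set $\{\nabla w = 0\}$, we have $D^2 w = 0$. Since $\mathcal{L} w = -\frac{1}{2} \, w < 0$, that set has measure zero. Theorem \ref{main.inequality} now gives $2\gamma(\Sigma) \geq 1$.

Suppose that $\gamma(\Sigma) = \frac{1}{2}$. Since $\kappa=0$, the inequality (\ref{pointwise}) allows us to apply Proposition \ref{general.estimate} with $\alpha = \varphi(|x|^2)$ and $\beta = \varphi(|x|^2) \, \vartheta$. This gives $\int_\Sigma (1+\vartheta) \, d\gamma \geq 1$. Hence, $\vartheta=1$ almost everywhere, and $A$ vanishes identically. By the self-shrinker equation, each component of $\Sigma$ lies in an $n$-plane through the origin. The immersion maps this component to a half-plane by a proper local diffeomorphism, and hence diffeomorphically. Each component therefore has Gaussian area $\frac{1}{2}$, so there is only one. The converse is clear. \\

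We next turn to general domains.

\begin{theorem}
\label{faber.krahn}
Every $n$-dimensional self-shrinker $\Sigma$ in $\mathbb{R}^{n+2}$, complete or not, satisfies
\[\gamma(\Sigma) \geq \frac{1}{1+e^{4\lambda(\Sigma)-2}}.\]
In particular, if $\lambda(\Sigma) \leq \frac{1}{2}$, then $\gamma(\Sigma) \geq \frac{1}{2}$.
\end{theorem}

\textbf{Proof.}
Suppose first that $\Sigma$ has a compact component. We choose a linear function $u$ which is not constant on that component. Since $\mathcal{L} u = -\frac{1}{2} \, u$, this function has mean value zero there, so it changes sign. Applying Theorem \ref{half.space} on both sides of the hyperplane $\{u=0\}$ gives $\gamma(\Sigma) \geq 1$.

We now assume that $\Sigma$ has no compact component. Let $\varepsilon>0$. By the definition of $\lambda(\Sigma)$, there is a compact connected domain $D \subset \Sigma$ with smooth nonempty boundary whose first Dirichlet eigenvalue $\lambda$ satisfies $0 < \lambda < \lambda(\Sigma)+\varepsilon$. Let $\psi$ be the corresponding eigenfunction, so that $\psi>0$ and $\mathcal{L} \psi = -\lambda \psi$ in the interior of $D$. As in the proof of Theorem \ref{half.space}, we have $\nabla \psi \neq 0$ almost everywhere. Thus, the function $w = \psi^{\frac{1}{2\lambda}}$ satisfies the assumptions of Theorem \ref{main.inequality} on the interior of $D$. We compute
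\[\mathcal{L} \log w = -\frac{1}{2} - 2\lambda \, |\nabla \log w|^2,\]
hence
\[\mathcal{L} w + \frac{1}{2} \, w = (1-2\lambda) \, \frac{|\nabla w|^2}{w}.\]
Theorem \ref{main.inequality} now gives $(1+e^{4\lambda-2}) \, \gamma(D) \geq 1$. Since $\gamma(D) \leq \gamma(\Sigma)$, the claim follows by letting $\varepsilon \to 0$. \\

For complete self-shrinkers, these theorems have the following consequences.

\begin{corollary}
\label{consequences}
Let $M$ be an $n$-dimensional self-shrinker which is properly immersed in $\mathbb{R}^{n+2}$.
\begin{itemize}
\item[(i)] For each unit vector $a$, the set $\{x \in M: \langle a,x \rangle \neq 0\}$ has at most $2\gamma(M)$ components. In particular, it has at most two components if $\gamma(M) < \frac{3}{2}$.
\item[(ii)] If $\gamma(M)<2$, then
\[\int_M |\nabla u|^2 \, d\gamma \geq \Big ( \frac{1}{2} - \frac{1}{4} \log \frac{\gamma(M)}{2-\gamma(M)} \Big ) \int_M (u-\bar{u})^2 \, d\gamma\]
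for all $u \in C_c^\infty(M)$, where $\bar{u}$ denotes the average of $u$ with respect to $\gamma$.
\end{itemize}
\end{corollary}

\textbf{Proof.}
Each component in (i) is properly immersed in an open half-space, so (i) follows from Theorem \ref{half.space}.

To prove (ii), let $\Lambda$ denote the constant in parentheses. We may assume that $\Lambda>0$. We choose $c$ such that the sets $\{u>c\}$ and $\{u<c\}$ both have Gaussian area at most $\frac{1}{2} \, \gamma(M)$. If $\Omega = \{u>c\}$ is nonempty, then Theorem \ref{faber.krahn} implies $\lambda(\Omega) \geq \Lambda$. The functions
\[(u-c-\delta)_+ \, \min \{1,(2-\delta \, |x|)_+\}\]
are Lipschitz continuous and have compact support in $\Omega$. Letting $\delta \to 0$, we obtain $\int_\Omega |\nabla u|^2 \, d\gamma \geq \Lambda \int_\Omega (u-c)^2 \, d\gamma$. The same inequality holds on the set $\{u<c\}$. We add the two inequalities and use that $\int_M (u-c)^2 \, d\gamma \geq \int_M (u-\bar{u})^2 \, d\gamma$. \\

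The constant in (ii) is sharp when $M$ is a plane. For properly embedded self-shrinking hypersurfaces, the spectral gap is known to be at least $\frac{1}{4}$ regardless of the entropy (see \cite{Ding-Xin}, \cite{Cheng-Zhou}). The argument for that bound uses the two sides of the hypersurface, and does not apply in codimension two.

\section{Minimal submanifolds with free boundary in the ball}

\label{free.boundary}

Finally, we apply Proposition \ref{general.estimate} with the second choice of $\varphi$.

\begin{theorem}
\label{half.ball}
Let $M$ be a compact $n$-dimensional minimal submanifold which is immersed in the closed unit ball of $\mathbb{R}^{n+2}$. Suppose that $\partial M$ lies in the unit sphere, and that the outward conormal along $\partial M$ is $\eta = x$. Let $a$ be a unit vector, and let $\Omega$ be a component of $\{x \in M: \langle a,x \rangle > 0\}$. Then
\[|\Omega| \geq \frac{1}{2} \, |B^n|.\]
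Equality holds if and only if $\Omega$ is one half of a flat equatorial disk, covered once.
\end{theorem}

\textbf{Proof.}
Let $\Sigma = \Omega \setminus \partial M$ and $w = \langle a,x \rangle$, and let $\varphi$ be the characteristic function of $[0,1]$. The function $w$ is harmonic, it is positive on $\Omega$, and it vanishes on $\bar{\Omega} \setminus \Omega$. By the maximum principle, $\Omega$ meets $\partial M$. Along $\Omega \cap \partial M$, we have $\partial_\eta w = w > 0$, so $w$ is not constant. Since $\Sigma$ is connected and real analytic, property (a) holds.

We next verify (b). Suppose that $\sigma>0$ and $|y|^2+\sigma<1$. The quotient $\frac{|x-y|^2+\sigma}{2w}$ tends to infinity near $\bar{\Omega} \setminus \Omega$, so it attains its minimum on $\Omega$. Along $\Omega \cap \partial M$, we have
\[\partial_\eta \Big ( \frac{|x-y|^2+\sigma}{2w} \Big ) = \frac{2 \, \langle x-y,x \rangle - |x-y|^2 - \sigma}{2w} = \frac{1-|y|^2-\sigma}{2w} > 0.\]
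Hence, the minimum is attained in $\Sigma$.

Since $H=0$ and $\Delta w = 0$, we have $\text{\rm tr} \, Q = n$. This implies $f_x \leq \Theta(Q) \leq 1$. Applying Proposition \ref{general.estimate} with $\alpha=1$ and $\beta=\vartheta$, we obtain
\[|B^n| \leq \int_\Sigma (1+\vartheta) \, d\mu \leq 2 \, |\Omega|.\]
If equality holds, then $\vartheta=1$ almost everywhere, so $\Omega$ lies in an $n$-plane. This plane passes through the origin, because the position vector is tangent to it along $\Omega \cap \partial M$. Since $\Delta |x|^2 = 2n$, we have $|x|<1$ on $\Sigma$. The immersion is therefore a proper local diffeomorphism from $\Sigma$ to an open half-disk, and hence a diffeomorphism. Conversely, a half-disk has area $\frac{1}{2} \, |B^n|$.

\end{document}
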